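\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}
\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\proofbox}{\mbox{ $\Box$}\\}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Sharp dimension-free stability of the Gaussian S-inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the S-inequality of Lata{\l}a and Oleszkiewicz is stable.
The estimate has the optimal, linear order, and its constant depends neither on the
dimension nor on the measure of the set. As a consequence, we determine the order
of the deficit in the sharp comparison of moments of Gaussian vectors.
\end{abstract}

\section{Introduction}

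Background on Gaussian measures can be found in M.~Ledoux \cite{Led96}, and
their geometric inequalities are surveyed in R.~Lata{\l}a \cite{Lat02}.
Let $\gamma$ be the standard Gaussian measure on $\R^n$, let $B^n$ be the unit ball of the
Euclidean norm $|\cdot|$, and let $Z$ be a standard normal variable, with density
$\varphi$ and distribution function $\Phi$. We put $\Psi=2\Phi-1$.
A set $K$ is symmetric if $K=-K$. A strip of half-width $p>0$ is a set
$\{x\in\R^n:\,|\langle x,\theta\rangle|\leq p\}$ with $|\theta|=1$; its measure is $\Psi(p)$.

L.A.~Shepp conjectured in 1969 that strips gain measure under dilation more slowly than
all other symmetric convex sets. This was verified by V.N.~Sudakov and V.A.~Zalgaller
\cite{SuZ74} for $n\leq 3$, and by S.~Kwapie\'n and J.~Sawa \cite{KwS93} for unconditional sets.
The general statement, known as the S-inequality, is due to R.~Lata{\l}a and K.~Oleszkiewicz.

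\medskip
\noindent{\bf Theorem} \cite{LaO99}
{\it If $K\subset\R^n$ is closed, convex and symmetric, and $P$ is a strip with
$\gamma(P)=\gamma(K)$, then
$$
\gamma(tK)\geq\gamma(tP)\mbox{ \ for $t\geq 1$, \ and \ }
\gamma(tK)\leq\gamma(tP)\mbox{ \ for $0<t\leq 1$}.
$$}

The stability problem asks whether near equality forces $K$ to be close to a strip, and how close.
For the Gaussian isoperimetric inequality, the corresponding problem was solved through the work of
A.~Cianchi, N.~Fusco, F.~Maggi, A.~Pratelli \cite{CFMP11}, E.~Mossel, J.~Neeman \cite{MoN15},
R.~Eldan \cite{Eld15} and M.~Barchiesi, A.~Brancolini, V.~Julin \cite{BBJ17}.
Among the inequalities for symmetric convex sets, quantitative forms are known for the correlation
inequality, by A.~De, S.~Nadimpalli, R.A.~Servedio \cite{DNS22}, and for the (B)-theorem, by
O.~Herscovici, G.V.~Livshyts, L.~Rotem, A.~Volberg \cite{HLRV} and, with dimension-free constants,
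by E.~Putterman \cite{Put26}.

To our knowledge, the problem has remained open for the S-inequality. Two earlier results come closest.
The small ball estimate of \cite{LaO05} improves on the S-inequality for sets of large inradius and
measure at most $\frac12$, but such sets are far from strips. M.~Barchiesi and V.~Julin \cite{BaJ20}
showed that strips minimize the Gaussian perimeter among symmetric sets whose measure is close enough to $1$.
In that range, Theorem~\ref{derivative} below follows from their result and (\ref{basic}).
This route is not available in general: at measure $\frac12$, for instance, balls of high dimension have
smaller perimeter than strips.

\medskip
Let $K\subset\R^n$ be closed, convex and symmetric, with $0<\gamma(K)<1$, and let
$w=\max\{r:\,rB^n\subset K\}$ be its inradius. Then $K$ lies in a strip $S$ of half-width $w$.
From now on, $P$ is the strip parallel to $S$ with $\gamma(P)=\gamma(K)$. We measure the deviation of $K$
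from a strip by
$$
A(K)=\frac{\gamma(S\backslash K)}{\gamma(S)\,(1-\gamma(K))}\in[0,1).
$$
This number vanishes only if $K=S$, and we show in Section~\ref{secder} that
\begin{equation}
\label{symdiff}
\gamma(K\triangle P)\leq 2\,\gamma(K)(1-\gamma(K))\,A(K).
\end{equation}
Our main result solves the stability problem in all dimensions and for all values of the measure.

\begin{theo}
\label{main}
Let $c=\frac1{200}$. Put $\eta(t)=1-t^{-c}$ for $t\geq 1$, and $\eta(t)=1-t^{ct^2}$ for $0<t\leq 1$.
If $K\subset\R^n$ is closed, convex and symmetric, and $0<\gamma(K)<1$, then
\begin{eqnarray*}
\gamma(tK)&\geq&\gamma(tP)+\eta(t)\,A(K)\,\gamma(tP)(1-\gamma(tP))\mbox{ \ \ for $t\geq 1$},\\
\gamma(tK)&\leq&\gamma(tP)-\eta(t)\,A(K)\,\gamma(tP)(1-\gamma(tP))\mbox{ \ \ for $0<t\leq 1$}.
\end{eqnarray*}
In particular, if $|\gamma(tK)-\gamma(tP)|\leq\varepsilon\,\gamma(tP)(1-\gamma(tP))$ for a single $t\neq 1$, then
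$$
\gamma(K\triangle P)\leq\frac{2\varepsilon}{\eta(t)}\,\gamma(K)(1-\gamma(K)).
$$
\end{theo}

Thus equality holds in the S-inequality for some $t\neq 1$ only if $K$ is a strip.
We obtain Theorem~\ref{main} by integrating its infinitesimal form, which concerns
$$
D(K)=\frac{d}{dt}\Big|_{t=1}\gamma(tK)=\int_K(n-|x|^2)\,d\gamma .
$$

\begin{theo}
\label{derivative}
For $K$ as in Theorem~\ref{main}, we have
$$
D(K)-D(P)\geq\frac1{200}\,\gamma(K)(1-\gamma(K))\,A(K).
$$
Consequently,
$$
\int_P|x|^2\,d\gamma-\int_K|x|^2\,d\gamma\geq\frac1{400}\,\gamma(K\triangle P).
$$
\end{theo}

\begin{remark}
Both theorems are of optimal order, already in the plane. Fix $w>0$, and consider the rhombi
$$
K_h=\left\{x\in\R^2:\,|x_1|+h|x_2|\leq w\sqrt{1+h^2}\right\}
$$
of inradius $w$ as $h\to 0^+$. Put $h'=h\sqrt{2/\pi}$. Integrating first in $x_1$ gives
$\gamma(tK_h)=\Psi(tw-h')+O(h^2)$, together with the corresponding expansion of the derivative in $t$.
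Hence $P$ has half-width $w-h'+O(h^2)$, and
$$
\gamma(tK_h)-\gamma(tP)=2(t-1)\varphi(tw)\,h'+O(h^2).
$$
Both $D(K_h)-D(P)$ and $\gamma(K_h)(1-\gamma(K_h))A(K_h)$ are equal to $2\varphi(w)h'+O(h^2)$.
Thus the best constant in the first inequality of Theorem~\ref{derivative} lies between $\frac1{200}$ and $1$;
we do not determine it.

For $|x_2|\leq 1$, the horizontal chords of $K_h$ have length $2w-2h|x_2|+O(h^2)$, while those of a
non-horizontal strip have constant length. Therefore the symmetric difference of $K_h$ and any strip has
measure at least a constant, depending on $w$, times $h$. So $\varepsilon$ cannot be replaced by
$o(\varepsilon)$ in the conclusion of Theorem~\ref{main}.
\end{remark}

Let $X$ be a centred Gaussian vector in a separable Banach space. We write
$\|X\|_q=(\E\|X\|^q)^{1/q}$, and we let $\sigma(X)$ be the supremum of $(\E\,x^*(X)^2)^{1/2}$ over the
functionals $x^*$ of norm at most one. S.~Szarek observed that the S-inequality makes
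$\|X\|_q/\|Z\|_q$ non-increasing in $q$, which gives the best constants in the Gaussian Kahane--Khinchin inequalities
(see \cite{LaO99}). Theorem~\ref{main} identifies the deficit in these inequalities up to a constant factor.

\begin{theo}
\label{moments}
For $0<q<r$ there is $c_{q,r}>0$, depending only on $q$ and $r$, such that every centred Gaussian vector
$X$ in a separable Banach space satisfies
$$
c_{q,r}\left(\frac{\|X\|_q}{\|Z\|_q}-\sigma(X)\right)\leq
\frac{\|X\|_q}{\|Z\|_q}-\frac{\|X\|_r}{\|Z\|_r}\leq
\frac{\|X\|_q}{\|Z\|_q}-\sigma(X).
$$
\end{theo}

We take from \cite{LaO99} the idea of bounding $D(K)$ from below by the inradius times the perimeter.
There this product is estimated by Ehrhard symmetrization and a delicate analysis in the plane.
We cut the complement of $K$ along the two hyperplanes at distance $s$ from the origin that are parallel
to $S$, and apply isoperimetry to the three pieces. As $s$ varies, this gives a linear differential
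inequality, whose integration produces the remainder. The S-inequality is not used, so the argument
also reproves it.

\section{Gaussian isoperimetry and the hazard rate}

For a set $E\subset\R^n$ of locally finite perimeter and an open set $U$, let $\gamma^+(E;U)$ be the integral of the
Gaussian density over the part of the reduced boundary of $E$ in $U$, and let $\gamma^+(E)=\gamma^+(E;\R^n)$.
We only need sets bounded by pieces of hyperplanes and of convex surfaces. Let $I=\varphi\circ\Phi^{-1}$, with
$I(0)=I(1)=0$. We use the isoperimetric inequality of \cite{Bor75,SuT74} in the following form
(see also \cite{CFMP11}).

\begin{theo}[Borell, Sudakov, Tsirelson]
\label{isop}
If $E\subset\R^n$ has locally finite perimeter, then $\gamma^+(E)\geq I(\gamma(E))$.
\end{theo}

A standard consequence is the relative inequality in $U=\{|x_1|<s\}$,
\begin{equation}
\label{relative}
\gamma^+(E;U)\geq\gamma(U)\,I\left(\frac{\gamma(E\cap U)}{\gamma(U)}\right).
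\end{equation}
Indeed, define $T:\R\to(-s,s)$ by $\Psi(T(x))=\Psi(s)\Psi(x)$. Then $|T(x)|\leq|x|$, and hence
$0<T'(x)=\Psi(s)\varphi(x)/\varphi(T(x))\leq 1$. Applying $T$ to the first coordinate gives a $1$-Lipschitz
diffeomorphism that maps $\gamma$ to its normalized restriction to $U$. Theorem~\ref{isop} for the preimage of $E$
yields (\ref{relative}).

Let $L$ be a convex body, not necessarily symmetric, with $\varrho B^n\subset L$. By the divergence theorem, $D(L)$
is the integral of $\langle x,\nu(x)\rangle$ times the Gaussian density over $\partial L$, where $\nu$ is the
outer unit normal. As $\langle x,\nu(x)\rangle\geq\varrho$, we have, as in \cite{LaO99},
\begin{equation}
\label{basic}
D(L)\geq\varrho\,\gamma^+(L)\geq\varrho\,I(\gamma(L)).
\end{equation}

The function $I$ satisfies $I(1-t)=I(t)$ and $I''=-1/I$. Hence it is concave, and $\kappa(t)=I(t)/t$ is decreasing.
We need the well-known bound
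\begin{equation}
\label{kappa}
\kappa(t)\geq\beta(1-t),\mbox{ \ where }\beta=\sqrt{8/\pi}>1.5957.
\end{equation}
To check it, put $f(t)=I(t)-\beta t(1-t)$, so that $f(0)=f(\frac12)=f'(\frac12)=0$. On $(0,\frac12]$ the function
$f''=2\beta-1/I$ increases from $-\infty$ to a positive value. Thus $f$ is first concave and then convex there.
It is non-negative on the convex part, hence also on the concave part, and by symmetry on $[0,1]$.

Finally, let $\lambda=\varphi/(1-\Phi)$ be the Gaussian hazard rate. It satisfies
$\lambda'(x)=\lambda(x)(\lambda(x)-x)$, and M.R.~Sampford \cite{Sam53} proved the following.

\begin{theo}[Sampford]
\label{hazard}
The function $\lambda$ is convex on $\R$, and $0<\lambda'<1$.
\end{theo}

In particular $\lambda(x)>x$, and $\lambda(x)/x$ is decreasing for $x>0$. The only values of the normal distribution
that we use are
\begin{equation}
\label{values}
\Psi(1)<0.69<\Phi(\mbox{$\frac12$}),\quad\varphi(\mbox{$\frac12$})>0.35,\quad\varphi(1)<0.242,\quad
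1.525<\lambda(1)<1.526.
\end{equation}

\section{Proof of Theorem~\ref{derivative}}
\label{secder}

We first fix the notation, and then establish two lower bounds for $D(K)$. The first is the main estimate.
The second is needed only when the inradius is small.

Choose coordinates such that $S=\{|x_1|\leq w\}$ and $P=\{|x_1|\leq p\}$, and put
$$
a=\gamma(K)=\Psi(p),\qquad\delta=\Psi(w)-a,\qquad y=\frac{a}{\Psi(w)},\qquad v=1-y=\frac{\delta}{\Psi(w)}.
$$
Then $v=(1-a)A(K)$ and $D(P)=2p\varphi(p)$, so our goal is
\begin{equation}
\label{goal}
D(K)-2p\varphi(p)\geq\frac{av}{200}.
\end{equation}
We note that $a\leq y$, that $av\leq\delta$, and that $p\leq yw$, the last because $\Psi$ is concave on $[0,\infty)$.
For $x>0$, let
$$
M(x)=\E\big(Z^2\,\big|\,|Z|\leq x\big)=1-\frac{2x\varphi(x)}{\Psi(x)}.
$$
Since $\varphi$ decreases on $[0,\infty)$, we have $M(x)\leq x^2/3$. Moreover $2p\varphi(p)=a(1-M(p))\leq a$.

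Let $K_s=\{z\in\R^{n-1}:\,(s,z)\in K\}$, and let $u(s)$ be the standard Gaussian measure of $K_s$.
The function $u$ is even, and it is log-concave by Pr\'ekopa's theorem \cite{Pre73}. Thus it is non-increasing
on $[0,\infty)$. For $0\leq s\leq w$, define
$$
\mu(s)=\gamma\big(\{|x_1|\leq s\}\backslash K\big)=2\int_0^s(1-u)\varphi .
$$
The quotient $\mu(s)/\Psi(s)$ is a weighted average of $1-u$ over $[0,s]$, so it is non-decreasing. As $\mu(w)=\delta$,
\begin{equation}
\label{average}
\mu(s)\leq v\,\Psi(s)\mbox{ \ for $0\leq s\leq w$}.
\end{equation}
In particular $\gamma(K\triangle P)=2\mu(p)\leq 2av$, which is (\ref{symdiff}).

The measures of the sections are monotone in the same way in every direction. Hence Chebyshev's integral inequality
shows that if $K\subset\{|x_i|\leq R\}$ with $0<R\leq\infty$, and $f\geq 0$ is non-decreasing, then
\begin{equation}
\label{cheb}
\int_K f(|x_i|)\,d\gamma\leq a\,\E\big(f(|Z|)\,\big|\,|Z|\leq R\big).
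\end{equation}

If $n=1$, then $K=S$, and there is nothing to prove. If $n\geq 2$, then $K\cap RB^n$ has inradius $w$ for $R>w$,
and both sides of (\ref{goal}) for this set converge to those for $K$ as $R\to\infty$.
For the rest of the section we may therefore assume that $n\geq 2$ and $K$ is bounded. In particular $p<w$.

\begin{prop}
\label{cut}
Let
$$
\Delta=w\,\kappa(v)-\E\big(Z^2\,\big|\,p\leq Z\leq w\big).
$$
If $\Delta\geq 0$, then
$$
w\,\gamma^+(K)\geq 2p\varphi(p)+\frac{\Delta}{2+\Delta}\,\delta .
$$
\end{prop}

\proof The function $J(t)=2I(\frac{1-t}2)$ is concave on $[0,1]$, and $J(\Psi(x))=2\varphi(x)$ for $x\geq 0$.

Fix $s\in(0,w)$. By the symmetry of $K$, each of the sets $\{x_1>s\}\backslash K$ and $\{x_1<-s\}\backslash K$
has measure $(1-a-\mu(s))/2$. The boundary of each consists of a part of $\partial K$ and of a flat part of
Gaussian area $\varphi(s)(1-u(s))=\mu'(s)/2$. Applying Theorem~\ref{isop} to both sets, and then the concavity
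of $J$ on $[a,a+\delta]$, we obtain
$$
\gamma^+(K;\{|x_1|>s\})+\mu'(s)\geq J(a+\mu(s))\geq 2\varphi(p)-\frac{2\varphi(p)-2\varphi(w)}{\delta}\,\mu(s).
$$
For the middle piece, (\ref{relative}) and (\ref{average}) give
$$
\gamma^+(K;\{|x_1|<s\})\geq\Psi(s)\,I\left(\frac{\mu(s)}{\Psi(s)}\right)\geq\kappa(v)\,\mu(s).
$$
The sum of the two estimates reads
$$
\mu'(s)-k\,\mu(s)\geq 2\varphi(p)-\gamma^+(K),\mbox{ \ where }k=\kappa(v)-\frac{2\varphi(p)-2\varphi(w)}{\delta}.
$$
We multiply this by $e^{k(w-s)}$ and integrate over $(0,w)$, using $\mu(0)=0$ and $\mu(w)=\delta$. In terms of
$$
\omega(t)=\left(\int_0^1e^{ts}\,ds\right)^{-1}=\frac{t}{e^t-1},
$$
the result is $w\,(2\varphi(p)-\gamma^+(K))\leq\delta\,\omega(kw)$, whatever the sign of $k$. Equivalently,
\begin{equation}
\label{integrated}
w\,\gamma^+(K)-2p\varphi(p)\geq\delta\,\big(1+\xi-\omega(kw)\big),
\mbox{ \ where }\xi=\frac{2(w-p)\varphi(p)}{\delta}-1 .
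\end{equation}
Here $\xi\geq 0$, because $\delta=2\int_p^w\varphi$. Integration by parts shows that
$$
\E\big(Z^2\,\big|\,p\leq Z\leq w\big)=1+\frac{2p\varphi(p)-2w\varphi(w)}{\delta},
$$
and therefore $kw+\xi=\Delta$. Since $\omega$ is decreasing, $\omega(t)+t=\omega(-t)$ is increasing. It follows that
$$
\omega(kw)\leq\xi+\omega(\Delta)\leq\xi+\frac2{2+\Delta},
$$
where we used $e^\Delta-1\geq\Delta+\Delta^2/2$. Substituting this into (\ref{integrated}) finishes the proof.
\proofbox

\begin{prop}
\label{thin}
We have
$$
\frac{D(K)}a\geq 1-M(w)+\frac{v}{2.13+y}.
$$
\end{prop}

\proof Write $u(0)=(1+\tau)y$. Here $\tau\geq 0$, as $y$ is an average of $u$. We prove the two inequalities
\begin{eqnarray}
\label{thin1}
D(K)/a&\geq&1-M(w)+\tau,\\
\label{thin2}
D(K)/a&\geq&1-M(w)+0.47\,(1-u(0)).
\end{eqnarray}
They suffice, because
$$
v=(1-u(0))+\tau y\leq(2.13+y)\max\{\tau,\;0.47\,(1-u(0))\}.
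$$

The divergence theorem for the constant field $e_1$ on $K\cap\{x_1>0\}$, and for $-e_1$ on $K\cap\{x_1<0\}$,
together with (\ref{cheb}), yields
\begin{eqnarray*}
\gamma^+(K)&\geq&2\varphi(0)u(0)-\int_K|x_1|\,d\gamma\\
&\geq&2\varphi(0)u(0)-y\,(2\varphi(0)-2\varphi(w))\;=\;y\,(2\varphi(w)+2\varphi(0)\tau).
\end{eqnarray*}
We multiply by $w/a=w/(y\Psi(w))$. Now (\ref{thin1}) follows from (\ref{basic}) and $2w\varphi(0)\geq\Psi(w)$.

For (\ref{thin2}), we split $D(K)=\int_K(1-x_1^2)\,d\gamma+D'$, where
\begin{equation}
\label{Dprime}
D'=\sum_{i=2}^n\int_K(1-x_i^2)\,d\gamma=\int_{-w}^wD(K_s)\varphi(s)\,ds,
\end{equation}
and $D(K_s)$ is computed in $\R^{n-1}$. By (\ref{cheb}), we have $\int_K(1-x_1^2)\,d\gamma\geq a(1-M(w))$,
and each term of the sum in (\ref{Dprime}) is non-negative. It remains to show that $D'\geq 0.47\,(1-u(0))\,a$.
Let $\varrho$ be the inradius of $K_0$. We may assume that $K_0\subset\{|x_2|\leq\varrho\}$.

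Suppose that $\varrho\leq 0.6$. If $(s,z)\in K$, then the segment joining this point to a suitable one of the points
$\pm we_1\in K$ contains $(0,\frac{w}{w+|s|}z)$. Hence $K\subset\{|x_2|\leq 2\varrho\}$, and (\ref{cheb}) gives
$$
D'\geq a(1-M(2\varrho))\geq a(1-4\varrho^2/3)\geq 0.52\,a.
$$

Suppose that $\varrho\geq 0.6$. Again because $\pm we_1\in K$, the section $K_s$ contains $(1-|s|/w)K_0$.
Applying (\ref{basic}) in $\R^{n-1}$, we get for $|s|<w$ that
$$
D(K_s)\geq\left(1-\frac{|s|}w\right)\varrho\,I(u(s))\geq\left(1-\frac{|s|}w\right)\varrho\,\kappa(u(0))\,u(s).
$$
Now $\int_K|x_1|\,d\gamma\leq aw/2$ by (\ref{cheb}). Therefore (\ref{Dprime}) and (\ref{kappa}) imply
$$
D'\geq\frac12\,\varrho\,\kappa(u(0))\,a\geq 0.3\,\beta\,(1-u(0))\,a\geq 0.47\,(1-u(0))\,a.
$$
This proves (\ref{thin2}).
\proofbox

We turn to (\ref{goal}). It holds as soon as
\begin{equation}
\label{criteria}
\Delta\geq 0.011\mbox{ \ \ or \ \ }D(K)\geq 1.005\,a.
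\end{equation}
For the first condition this follows from Proposition~\ref{cut}, (\ref{basic}) and $\delta\geq av$, and for the second
from $2p\varphi(p)\leq a$. By (\ref{basic}) and (\ref{kappa}), we have $D(K)\geq\beta w(1-a)a$. Thus the second
condition is satisfied whenever
\begin{equation}
\label{far}
w(1-a)\geq 0.64.
\end{equation}
To verify the first one, we use that $\varphi$ is decreasing on $[p,w]$, which gives
\begin{equation}
\label{Delta1}
\Delta\geq w\,\kappa(v)-\frac{p^2+pw+w^2}3=w\,(\kappa(v)-p)-\frac{(w-p)^2}3 .
\end{equation}
Since $\kappa(v)\geq\beta y$ and $p\leq yw$, it follows that
\begin{equation}
\label{Delta2}
3\Delta\geq Q(w,y):=3\beta wy-w^2(1+y+y^2).
\end{equation}
For $w\leq 1.4<\beta$, the function $Q(w,\cdot)$ is increasing on $[0,1]$. The following five cases cover all possibilities.

\medskip
\noindent{\it Case 1: $w\leq 0.5$.} We have $M(w)\leq yM(p)+vw^2\leq M(p)+v/4$. Hence Proposition~\ref{thin} yields
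$$
D(K)-2p\varphi(p)\geq av\left(\frac1{3.13}-\frac14\right)>\frac{av}{200}.
$$

\medskip
\noindent{\it Case 2: $0.5\leq w\leq 0.9$.} If $y\leq 0.3$, then Proposition~\ref{thin} and $M(w)\leq 0.27$ give
$D(K)/a\geq 0.73+0.7/2.43>1.01$. If $y\geq 0.3$, then
$$
3\Delta\geq Q(w,0.3)=w\,(0.9\,\beta-1.39\,w)\geq 0.5\,(1.436-1.251)>0.09.
$$
So (\ref{criteria}) holds in both subcases.

\medskip
\noindent{\it Case 3: $0.9\leq w\leq 1.4$.} We may assume that (\ref{far}) fails. Then $y\geq a>1-0.64/w$, and
$$
3\Delta\geq Q\left(w,1-\frac{0.64}w\right)=(w-0.64)(3\beta+0.64-2w)-w^2.
$$
The right hand side is concave in $w$. It exceeds $0.13$ at $w=0.9$, and $0.036$ at $w=1.4$. Thus $\Delta>0.012$.

\medskip
\noindent{\it Case 4: $w\geq 1.4$ and $p\leq 1$.} If $a\leq\frac12$, then (\ref{far}) holds. Otherwise
$\frac12<a\leq\Psi(1)<\Phi(\frac12)$, so $I(a)\geq\varphi(\frac12)$. As $p\varphi(p)\leq\varphi(1)$, we deduce from
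(\ref{basic}) and (\ref{values}) that
$$
D(K)-2p\varphi(p)>1.4\cdot 0.35-0.484>\frac1{200}.
$$

\medskip
\noindent{\it Case 5: $p\geq 1$.} Put $\ell=\lambda(p)$ and $d=\ell-p>0$. Theorem~\ref{hazard} and (\ref{values}) give
\begin{equation}
\label{ld}
\ell d=\lambda'(p)\geq\lambda'(1)>0.8\mbox{ \ \ and \ \ }\frac d\ell\leq 1-\frac1{\lambda(1)}<0.345.
\end{equation}
Let $p_*=\Phi^{-1}(a)<p$, and let $\ell_*=\lambda(p_*)=\kappa(1-a)$. From $1-\Phi(p_*)=2(1-\Phi(p))$ we get
$\int_{p_*}^p\lambda=\ln 2$. Since $\lambda'$ is non-decreasing,
$$
\ell^2-\ell_*^2=2\int_{p_*}^p\lambda\lambda'\leq 2\ln 2\cdot\ell d.
$$
Together with $\ell^2-p^2=2\ell d-d^2$ and (\ref{ld}), this shows that
$$
\ell_*^2-p^2\geq(2-2\ln 2-0.345)\,\ell d\geq 0.268\,\ell d.
$$
Dividing by $\ell_*+p\leq 2\ell$, we arrive at
\begin{equation}
\label{gap}
\ell_*-p\geq 0.134\,d.
\end{equation}

Suppose that $w\geq\ell$. We have $I(a)=(1-a)\ell_*$ and $2\varphi(p)=(1-a)\ell$. Hence (\ref{basic}), (\ref{ld}) and
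(\ref{gap}) imply
$$
D(K)-2p\varphi(p)\geq(1-a)\,\ell\,(\ell_*-p)\geq 0.1\,(1-a)\geq 0.1\,v.
$$
Suppose that $p<w\leq\ell$. As $v\leq 1-a$, we have $\kappa(v)\geq\ell_*$. By (\ref{Delta1}) and (\ref{gap}),
$$
\Delta\geq 0.134\,dw-\frac{(w-p)^2}3 .
$$
The right hand side is concave in $w$. According to (\ref{ld}), it is at least $0.134\cdot 0.655\,\ell d$ at $w=p$,
and at least $(0.134-0.115)\,\ell d$ at $w=\ell$. Therefore $\Delta\geq 0.019\cdot 0.8>0.015$.

\medskip
This establishes (\ref{goal}). The second inequality of Theorem~\ref{derivative} follows from (\ref{symdiff}) and
$\gamma(K)=\gamma(P)$.

\section{Proof of Theorem~\ref{main}}

Theorem~\ref{derivative} becomes easy to integrate when the measures are replaced by their logarithmic odds.
For $E\in\{K,P,S\}$ and $s\in\R$, let
$$
L_E(s)=\ln\frac{\gamma(e^sE)}{1-\gamma(e^sE)},\mbox{ \ so that \ }
L_E'(s)=\frac{D(e^sE)}{\gamma(e^sE)(1-\gamma(e^sE))}.
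$$
A direct computation gives
\begin{equation}
\label{Aodds}
A(e^sK)=1-e^{L_K(s)-L_S(s)}.
\end{equation}
Define $F:\R\to\R$ by
$$
F\left(\ln\frac{\Psi(x)}{1-\Psi(x)}\right)=\frac{2x\varphi(x)}{\Psi(x)(1-\Psi(x))}=\frac{x\lambda(x)}{\Psi(x)}
\mbox{ \ for $x>0$}.
$$
The derivative of $\ln\frac{\Psi(x)}{1-\Psi(x)}$ with respect to $\ln x$ is this same value of $F$.
Hence $F'$ is the logarithmic derivative of $x\lambda(x)/\Psi(x)$ with respect to $\ln x$, namely
$$
1+\frac{x\lambda'(x)}{\lambda(x)}-\frac{2x\varphi(x)}{\Psi(x)}=\frac{x\lambda'(x)}{\lambda(x)}+M(x).
$$
Both terms on the right lie in $[0,1]$, the first by Theorem~\ref{hazard}. Moreover $x\lambda(x)/\Psi(x)\to 1$ as $x\to 0$. Thus
\begin{equation}
\label{F}
0\leq F'\leq 2\mbox{ \ \ and \ \ }F\geq 1.
\end{equation}

For the two strips, we have $L_P'=F(L_P)$ and $L_S'=F(L_S)$. By (\ref{F}), the function $H=L_S-L_P\geq 0$
satisfies $0\leq H'\leq 2H$. Consequently,
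\begin{equation}
\label{H}
H(s)\geq H(0)\mbox{ \ for $s\geq 0$, \ and \ }H(s)\geq e^{2s}H(0)\mbox{ \ for $s\leq 0$}.
\end{equation}
Let $z=L_K-L_P$ and $A=A(K)$. Then $z(0)=0$, $z\leq H$ and $A=1-e^{-H(0)}$. In view of (\ref{Aodds}),
Theorem~\ref{derivative} applied to $e^sK$ says that
\begin{equation}
\label{ode}
z'\geq F(L_P+z)-F(L_P)+c\,(1-e^{z-H}).
\end{equation}
In particular $z'\geq-2|z|$, so Gronwall's lemma gives $z(s)\geq 0$ for $s\geq 0$, and $z(s)\leq 0$ for $s\leq 0$.

Let $t=e^s\geq 1$. On $[0,\infty)$, we deduce from (\ref{F}), (\ref{H}) and (\ref{ode}) that $z'\geq c\,(1-e^{z-H(0)})$.
This means that $e^{cs}(e^{-z(s)}-e^{-H(0)})$ is non-increasing there. Hence $e^{-z(s)}\leq 1-A+At^{-c}$, that is,
$$
\frac{\gamma(tK)-\gamma(tP)}{\gamma(tK)(1-\gamma(tP))}=1-e^{-z(s)}\geq(1-t^{-c})\,A.
$$
As $\gamma(tK)\geq\gamma(tP)$, the first inequality of Theorem~\ref{main} follows.

Let $t=e^s\leq 1$. By (\ref{H}) and the concavity of $1-e^{-x}$, we have
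$$
1-e^{z(s)-H(s)}\geq 1-e^{-e^{2s}H(0)}\geq e^{2s}A.
$$
Thus (\ref{F}) and (\ref{ode}) yield $z'\geq 2z+cAe^{2s}$, or $(e^{-2s}z)'\geq cA$, on $(-\infty,0]$.
Integration over $[s,0]$ gives $z(s)\leq cAse^{2s}$. Since $0\leq A\leq 1$, we conclude that
$$
\frac{\gamma(tP)-\gamma(tK)}{\gamma(tP)(1-\gamma(tK))}=1-e^{z(s)}\geq 1-t^{ct^2A}\geq(1-t^{ct^2})\,A.
$$
As $1-\gamma(tK)\geq 1-\gamma(tP)$, the second inequality follows. Under the hypothesis of the last assertion, the two
inequalities give $A\leq\varepsilon/\eta(t)$, and it remains to apply (\ref{symdiff}).

\section{Proof of Theorem~\ref{moments}}

If $\|x^*\|\leq 1$, then $\|X\|\geq|x^*(X)|$. Hence $\|X\|_r\geq\sigma(X)\|Z\|_r$, which is the upper bound, and
likewise $\|X\|_q\geq\sigma(X)\|Z\|_q$. The lower bound can be written as
\begin{equation}
\label{interpolation}
\frac{\|X\|_r}{\|Z\|_r}\leq(1-c_{q,r})\,\frac{\|X\|_q}{\|Z\|_q}+c_{q,r}\,\sigma(X).
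\end{equation}
To prove it, we insert Theorem~\ref{main} into Szarek's crossing argument (see \cite{LaO99}).

The vector $X$ has the law of a series $\sum Z_ix_i$, with independent standard normal variables $Z_i$, that converges in
$L_q$ and $L_r$ (see \cite[Proposition 4.2]{Led96}). Each partial sum $X'$ has $\sigma(X')\leq\sigma(X)$.
So we may assume that $X=\sum_{i=1}^nZ_ix_i\neq 0$, and by homogeneity that $\|X\|_q=\|Z\|_q$.
Then $\sigma=\sigma(X)\leq 1$, and the symmetric convex set
$$
K=\Big\{\zeta\in\R^n:\,\Big\|\sum_{i=1}^n\zeta_ix_i\Big\|\leq 1\Big\}
$$
has inradius $1/\sigma$. We also note that if a closed symmetric convex set $L$ has measure $\Psi(p)$ and inradius $w$, then
\begin{equation}
\label{Alower}
A(L)\geq 1-\frac pw .
\end{equation}
Indeed, in the notation of the previous section, $F\geq 1$ gives $H(0)\geq\ln(w/p)$.

Let $f(t)=\gamma(tK)-\Psi(t)$. Our normalization means that $\int_0^\infty t^{q-1}f(t)\,dt=0$, so the continuous
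function $f$ vanishes at some $t_0>0$. Theorem~\ref{main} for $t_0K$ shows that $f\leq 0$ on $(0,t_0]$, and $f\geq 0$
on $[t_0,\infty)$. Therefore
\begin{equation}
\label{crossing}
\|Z\|_r^r-\|X\|_r^r=r\int_0^\infty t^{r-1}f(t)\,dt=r\int_0^\infty t^{q-1}\,|t^{r-q}-t_0^{r-q}|\,|f(t)|\,dt.
\end{equation}

Suppose that $t_0\leq 1$. By (\ref{Alower}), we have $A(t_0K)\geq 1-\sigma$. For $t\in[2,3]$, Theorem~\ref{main} gives
$$
f(t)\geq\eta(2)\,(1-\sigma)\,\Psi(t)(1-\Psi(t)),
$$
while $|t^{r-q}-t_0^{r-q}|\geq 2^{r-q}-1$.

Suppose that $t_0>1$. Then $\gamma(K)=\Psi(p)$ with $p\leq 1$, and $A(K)\geq 1-\sigma$ by (\ref{Alower}).
Let $t\in[\frac14,\frac12]$. The function $b\mapsto b-\eta(t)(1-\sigma)b(1-b)$ is increasing on $[0,1]$,
and by Theorem~\ref{main}, its value at $\Psi(tp)\leq\Psi(t)$ is at least $\gamma(tK)$. Hence
$$
-f(t)\geq\eta(t)\,(1-\sigma)\,\Psi(t)(1-\Psi(t)),
$$
while $|t^{r-q}-t_0^{r-q}|\geq 1-2^{q-r}$.

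In both cases, (\ref{crossing}) yields $\|X\|_r^r\leq(1-c'(1-\sigma))\|Z\|_r^r$ for some $c'\in(0,1)$ depending only
on $q$ and $r$. Taking the power $1/r$, we obtain (\ref{interpolation}) with $c_{q,r}=c'\min\{1,1/r\}$.
This proves Theorem~\ref{moments}.

\end{document}
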